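\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,booktabs,graphicx,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{Provable Quantum Kernel Advantage over Classical Collapse\\ from Data Re-Uploading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cajas Ord\'o\~nez et al.\ reported that an untuned quantum support vector machine (QSVM), built on a ring of $R_y$ and CNOT gates, reaches higher minority-class F1 than linear and RBF SVMs on chest radiograph embeddings.
We prove an unconditional, super-polynomial separation for the same circuit family, input range and metric.
At every fixed re-uploading depth $L\ge2$, there are imbalanced tasks on $q$ features where QSVM with $C=1$ reaches F1\,$\ge$\,0.99 from $O(q)$ samples.
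On these tasks, every kernel invariant under permutations or sign changes of the features improves on a constant classifier by only $o(1)$, even with $q^{\Omega(\log q)}$ samples.
This covers linear, polynomial, RBF and Laplacian kernels under any bandwidth, loss, class weighting or threshold.
The depth condition is sharp, because at $L=1$ the quantum kernel itself belongs to the failing class.
The mechanism is an exact interference effect that pools a local pattern over all its positions, and it survives shot noise.
We also show that trace normalization at $C=1$ forces majority-class prediction on every imbalanced training set.
The tasks are synthetic, and the advantage is in sample size over these kernels. It is not a computational speed-up.
\end{abstract}

\maketitle

% ============================================================
\section{Introduction}
% ============================================================

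A quantum kernel measures the similarity of two inputs by the overlap of the states that encode them~\cite{havlicek,schuldkilloran}.
Applied studies usually take a standard encoding circuit, train a support vector machine (SVM) on its kernel, and compare the result with linear and radial basis function (RBF) SVMs on the same features.
Such a comparison tests finitely many classical settings, so it leaves open whether further tuning would close the gap.

This work starts from the study of Cajas Ord\'o\~nez et al.~\cite{source}, who classified insurance type from MIMIC-CXR embeddings with the Block-Sparse Parameterization (BSP) circuit.
They reported minority-class F1 wins for an untuned QSVM in 18 comparisons with a linear SVM and seven with a $C$-tuned RBF SVM, the latter with mean gain $0.068$.
A gap remained after they matched the effective rank of the RBF kernel, which they attributed to the inductive bias of the circuit.

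We ask whether this circuit has an inductive bias that no tuning of the standard kernels can reproduce, and how many samples it can save.
The circuit is kept fixed, with no trainable parameters and no gates adapted to the task.
All results are proved, and no experiments are reported.

There are four contributions.
\begin{enumerate}
\item \textbf{Super-polynomial advantage under unlimited classical tuning.}
At any fixed depth $L\ge2$, the untuned QSVM learns from $O(q)$ samples a task on which all permutation- or sign-invariant kernels need $q^{\Omega(\log q)}$ (Theorem~\ref{thm:main}, Corollary~\ref{cor:main}).
No complexity assumption is used.

\item \textbf{An exact mechanism on both sides.}
The circuit has output amplitudes that detect the polarity of a local pattern and ignore its position.
The competing kernels reduce to low-degree polynomials on the test data, whatever their effective rank.

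\item \textbf{A sharp depth threshold.}
At $L=1$ the entangling gates have no effect on the kernel and the main separation fails.
A separation of $O(1)$ against $\Omega(q)$ samples over rotation-invariant kernels remains (Proposition~\ref{prop:one}).

\item \textbf{A correction to the normalization rule.}
Trace normalization with $C=1$, as specified in Ref.~\cite{source}, gives F1\,=\,0 for every fidelity kernel on every imbalanced training set (Proposition~\ref{prop:trace}).
\end{enumerate}

Section~\ref{sec:related} reviews earlier work, and \S\,\ref{sec:methods} defines the task, circuit and comparison.
Section~\ref{sec:results} states and proves the separation.
The ablations in \S\,\ref{sec:ablation} vary normalization, depth and measurement precision.
Section~\ref{sec:discussion} discusses mechanism and limitations, and \S\,\ref{sec:conclusion} closes.

% ============================================================
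\section{Related Work}
\label{sec:related}
% ============================================================

Liu et al.~\cite{liu} proved that a quantum kernel can outperform every efficient classical learner.
Their competitor class is larger than ours, but their result assumes hardness of the discrete logarithm and uses a feature map built from Shor's algorithm.
Huang et al.~\cite{huang} bounded the possible advantage through a geometric difference between Gram matrices and showed gaps numerically on engineered labels.
K\"ubler et al.~\cite{kubler} tied advantage to inductive bias.
The unconditional separations of Jerbi et al.~\cite{jerbi} and of Anschuetz and Gao~\cite{anschuetz} favor trainable quantum models.
If the feature map may be designed for the task, even a classical one can easily beat an RBF kernel.
Our question concerns a generic circuit chosen before the task.

For generic circuits, recent evidence has mostly been negative.
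Fl\'orez-Ablan et al.~\cite{florez} found that bandwidth-tuned quantum kernels closely resemble RBF kernels.
Benchmarks by Bowles et al.~\cite{bowles}, Kakavand et al.~\cite{kakavand} and Siraj et al.~\cite{siraj} found no systematic gain over classical baselines.
Egginger et al.~\cite{egginger} gave an efficient classical algorithm for the two-layer IQP kernel.
Our theorem shows that the resemblance to RBF kernels is not a general property of re-uploading circuits, even simulable ones.

The closest mathematical work is classical.
Ghorbani et al.~\cite{ghorbani} and Donhauser et al.~\cite{donhauser} showed that regression with rotation-invariant kernels fits only low-degree polynomials in high dimension.
Mei et al.~\cite{mei}, Misiakiewicz and Mei~\cite{misiakiewicz} and Bietti~\cite{bietti} quantified the samples saved by kernels with built-in pooling.
Li et al.~\cite{li} used a two-pixel texture at a random position to prove an $\Omega(q)$ lower bound for permutation-equivariant learners, and our task is a multi-region relative of theirs.
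Dimension arguments~\cite{hsu} bound squared error, whereas F1 requires control of the sign of the predictor.
For that we use the limited-order viewpoint of Minsky and Papert~\cite{minsky} and the standard count of polynomial threshold functions~\cite{cover,anthony}.

To our knowledge, Theorem~\ref{thm:main} is the first unconditional super-polynomial separation between a fixed hardware-efficient encoding of this kind and all tuned RBF kernels.
Its main new ingredient is the amplitude identity in Lemma~\ref{lem:amp}.

% ============================================================
\section{Methods}
\label{sec:methods}
% ============================================================

\subsection{Data and Task}
\label{sec:task}

Fix integers $L\ge2$, $k\ge1$ and $q\ge k(2L+1)$, and set
\begin{equation}
m=\left\lfloor\frac{q/k-2L+1}{2}\right\rfloor,\qquad \theta=\frac\pi4 .
\end{equation}
Divide the $q$ coordinates into $k$ consecutive blocks.
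Each block consists of one \emph{anchor} coordinate equal to $\theta$, then $L-1$ zeros, then $m$ \emph{slots} of two coordinates each, then $L-1$ zeros.
Leftover coordinates are zeros appended to the last block.

For positions $j\in\{1,\dots,m\}^k$ and polarities $z\in\{\pm1\}^k$, the input $\uu(j,z)\in[-1,1]^q$ has the \emph{motif} $(-z_r\theta,z_r\theta)$ in slot $j_r$ of block $r$.
All other slots are zero, so block $r$ reads
\begin{equation}
(\theta,\,0,\dots,0,\,-z_r\theta,\,z_r\theta,\,0,\dots,0).
\end{equation}
A \emph{labeling} is a set $G\subset\{\pm1\}^k$ of size $p2^k$, with $0<p<1/2$.
The label is $y=+1$ (minority) if $z\in G$ and $y=-1$ otherwise.
Samples are independent, with $(j,z)$ uniform.
Thus each region holds one finding at an unknown position, and the label depends only on the types of the findings.
Taking $p=39/128$ approximates the class balance of Ref.~\cite{source}.

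\subsection{Quantum Circuit and Kernel}

One round $U(\uu)$ of the BSP circuit~\cite{source} applies, for $d=1,\dots,q$ in this order, the gate $R_y(u_d)$ to qubit $d$ and then a CNOT from qubit $d$ to qubit $(d\bmod q)+1$.
We write $R_t[a,b]=\bra aR_y(t)\ket b$, so
\begin{equation}
R_t=\begin{pmatrix}\cos\frac t2&-\sin\frac t2\\[2pt] \sin\frac t2&\cos\frac t2\end{pmatrix}.
\end{equation}
Appendix~\ref{app:layered} treats the variant in which all rotations of a round precede its CNOTs.

With re-uploading depth $L$~\cite{perez}, the state and kernel are
\begin{equation}
\ket{\psi_\uu}=U(\uu)^L\ket{0^q},\qquad K_Q(\uu,\vv)=|\langle\psi_\uu|\psi_\vv\rangle|^2 .
\end{equation}
The feature vector is $\ket{\psi_\uu}\bra{\psi_\uu}$ with the Frobenius inner product.
Hence for Hermitian $O$, the function $\bra{\psi_\uu}O\ket{\psi_\uu}$ lies in the reproducing kernel Hilbert space $\mathcal H$ of $K_Q$ and has norm at most $\|O\|_F$.

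The QSVM returns $f=h+b$, where $h\in\mathcal H$ and $b\in\mathbb R$ minimize
\begin{equation}
\label{eq:svm}
\tfrac12\|h\|^2+C\sum_{i=1}^N\max\{0,1-y_if(\uu_i)\}.
\end{equation}
It predicts the minority class when $f>0$.
By \emph{untuned} we mean $C=1$ with $K_Q$ not rescaled (see \S\,\ref{sec:norm}).

\subsection{Fair Comparison Framework}

Call a kernel $\kappa$ \emph{symmetric} if $\kappa(P\uu,P\vv)=\kappa(\uu,\vv)$ holds for all permutation matrices $P$, or holds for all diagonal matrices $P$ with entries $\pm1$.
This class contains:
\begin{itemize}
\item all rotation-invariant kernels, including linear, polynomial, RBF and Mat\'ern kernels;
\item all functions of $(|u_1-v_1|,\dots,|u_q-v_q|)$, including the Laplacian kernel and RBF kernels with one length scale per feature;
\item quantum kernels that treat all features alike, including the IQP kernel with all-to-all couplings.
\end{itemize}
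A \emph{symmetric-kernel predictor with $N$ centers} is any function
\begin{equation}
\label{eq:pred}
f(\uu)=b+\sum_{i=1}^N\alpha_i\,\kappa_i(\uu_i,\uu),
\end{equation}
where the $\uu_i$ are task inputs, the $\kappa_i$ are symmetric, and $\alpha_i,b$ are real.
All of these may be chosen with full knowledge of the test distribution.
An SVM with a symmetric kernel and $N$ training samples has this form, as do kernel ridge and kernel logistic regression.
We call the comparison with this class Tier~3.
It contains the baselines of both tiers of Ref.~\cite{source} (Table~\ref{tab:tiers}).

\begin{table}[t]
\caption{Competitors of the untuned QSVM. Tiers 1 and 2 are those of Ref.~\cite{source}.}
\label{tab:tiers}
\resizebox{\columnwidth}{!}{%
\begin{tabular}{@{}clll@{}}
\toprule
Tier & Kernel & Tuning & Support for the gap\\
\midrule
1 & linear & none & simulation, MIMIC-CXR, $L=1$\\
2 & RBF & five values of $C$ & simulation, MIMIC-CXR, $L=1$\\
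3 & any symmetric & unrestricted & proof, synthetic task, $L\ge2$\\
\bottomrule
\end{tabular}}
\end{table}

\subsection{Evaluation Metrics}
\label{sec:metrics}

All metrics are population values.
Put $\rho=\Pr[f>0]$ and $\mathrm{TP}=\Pr[f>0,\,y=1]$. Then
\begin{equation}
\label{eq:metrics}
\mathrm{F1}=\frac{2\,\mathrm{TP}}{p+\rho},\qquad \mathrm{Acc}=1-p-\rho+2\,\mathrm{TP}.
\end{equation}
Since $1-\mathrm{F1}=(1-\mathrm{Acc})/(p+\rho)$, an error rate of at most $\varepsilon$ gives $\mathrm{F1}\ge1-\varepsilon/p$.

A positive F1 does not by itself show learning, because always predicting the minority class gives $2p/(1+p)$.
At $p=0.304$ this is $0.466$, above the largest of the 18 Tier-1 means in Ref.~\cite{source}, which is $0.450$.
We therefore measure collapse by
\begin{equation}
\Delta(f)=|\mathrm{TP}-p\rho|,
\end{equation}
which vanishes exactly when prediction and label are independent.
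Majority-class prediction is one such case.

% ============================================================
\section{Results}
\label{sec:results}
% ============================================================

\subsection{Tier 3: Advantage over All Symmetric Kernels}

\begin{theorem}
\label{thm:main}
Consider the task of \S\,\ref{sec:task}. Let $\varepsilon,\delta\in(0,1)$ and $\nu\in(0,\frac12)$, and put
\[
\Lambda=2^{(2L+5)k},\qquad \eta=\sqrt{1+2\nu^2k}\;e^{-\nu^2k}+2^{-k}.
\]
(a) For every labeling, the untuned QSVM trained on
\begin{equation}
\label{eq:Nq}
N\ge400\,\bigl(\Lambda^2+\ln(1/\delta)\bigr)/\varepsilon^2
\end{equation}
samples has error at most $\varepsilon$, and so $\mathrm{F1}\ge1-\varepsilon/p$, with probability at least $1-\delta$.

(b) For all but a fraction $2\exp(-1.2^k)$ of the labelings of size $p2^k$, every symmetric-kernel predictor with
\begin{equation}
\label{eq:Nc}
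N\le4^{-k}\,m^{(1/2-\nu)k}
\end{equation}
centers satisfies $\Delta(f)\le\eta$ and
\begin{gather*}
\mathrm{F1}\le\frac{2p}{1+p}+\frac{2\eta}{p},\qquad \mathrm{Acc}\le1-p+2\eta,\\
\bigl|\mathrm{AUC}-\tfrac12\bigr|\le\frac{\eta}{p(1-p)} .
\end{gather*}
\end{theorem}

The sample size in Eq.~\eqref{eq:Nq} does not depend on $q$, while $m$ in Eq.~\eqref{eq:Nc} is about $q/(2k)$.

\begin{corollary}
\label{cor:main}
Fix $L\ge2$, a dyadic rational $p\in(0,\frac12)$, and $\varepsilon,\delta\in(0,1)$.
For all large $q$ there are tasks on $[-1,1]^q$ with minority fraction $p$ and the following property.
The untuned QSVM has $\mathrm{F1}\ge1-\varepsilon$ with probability at least $1-\delta$ from $N_Q$ samples, and every symmetric-kernel predictor with at most $N_C$ centers has $\mathrm{F1}\le2p/(1+p)+\varepsilon$.
One may take either
\begin{enumerate}
\item[(i)] $N_Q=O(q)$ and $N_C=q^{\Omega(\log q)}$, or
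\item[(ii)] $N_Q=O(1)$ and $N_C=q^a$, for any fixed $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\nu=1/4$ and error $p\varepsilon$.
For (i), take $k=\lfloor(\log_2q)/(4L+10)\rfloor$.
Then $\Lambda^2\le q$, $\eta\to0$ and $4^{-k}m^{k/4}=q^{\Omega(\log q)}$.
For (ii), fix $k>4a$ large enough that $p2^k$ is an integer and $2\eta/p\le\varepsilon$.
Then $m=\Theta(q)$, so $4^{-k}m^{k/4}\ge q^a$ for large $q$.
\end{proof}

The exponent of $m$ in Eq.~\eqref{eq:Nc} is optimal within a factor that tends to 2 as $\nu\to0$.
There are only $(2m)^k$ inputs, so the symmetric kernel $\mathbf 1[\uu=\vv]$ reaches expected error $\varepsilon$ by memorizing $(2m)^k\ln(1/\varepsilon)$ samples.

We prove part (a) in \S\,\ref{sec:amp} and \S\,\ref{sec:gen}, and part (b) in \S\,\ref{sec:collapse}.

\subsection{Position-Independent Amplitudes}
\label{sec:amp}

We expand the state as a sum over computational-basis histories.
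Let $x_{d,\ell}$ be the value of qubit $d$ just after its $\ell$th rotation.
Just before that rotation its value is $x_{d,\ell-1}\oplus x_{d-1,\ell}$, with the conventions
\begin{equation}
\label{eq:bc}
x_{d,0}=0,\qquad x_{0,\ell}=x_{q,\ell-1}.
\end{equation}
The second convention expresses the CNOT that closes the ring.
We view $x$ as an array with columns $d$ and rows $\ell$.

The final basis state is $(x_{1,L}\oplus x_{q,L},x_{2,L},\dots,x_{q,L})$.
This is a bijective function of the last row $\xi$, so we label basis states by $\xi$.
Their amplitudes are real and equal
\begin{equation}
\label{eq:path}
\psi_\uu(\xi)=\sum_{x:\,x_{\cdot,L}=\xi}\ \prod_{d,\ell}R_{u_d}\bigl[x_{d,\ell},\,x_{d,\ell-1}\oplus x_{d-1,\ell}\bigr].
\end{equation}

For $\beta\in\{0,1\}^k$, let $\xi(\beta)$ equal $\beta_r$ throughout block $r$.
Put $c=\cos\frac\pi8$, $s=\sin\frac\pi8$ and $\tau=s/c=\sqrt2-1$.
We will use $1-\tau^2=2\tau$ and $c^2(1-\tau^2)=1/\sqrt2$.

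\begin{lemma}
\label{lem:amp}
For all $j$, $z$ and $\beta$,
\begin{equation}
\label{eq:amp}
\psi_{\uu(j,z)}(\xi(\beta))=\lambda(\beta)\prod_{r=1}^kA_{z_r}\bigl(1+(-1)^{\beta_r}z_rw_{z_r}\bigr).
\end{equation}
Here $\lambda(\beta)$ depends only on $\beta$ and $L$, the numbers $A_\pm,w_\pm$ depend only on $L$, and
\begin{gather*}
\lambda(\beta)^2\ge(\tau^2c^{2L})^k,\qquad A_\pm^2\ge2^{-L},\\
0\le w_+\le\tau^2,\qquad \tau^3\le w_-\le\tau^2 .
\end{gather*}
In particular, these amplitudes do not depend on $j$ or $q$.
\end{lemma}

\begin{proof}
Consider a history with nonzero weight in Eq.~\eqref{eq:path}.
For a bit $\sigma$, write $e_\sigma$ for the column $(0,\dots,0,\sigma)$ of length $L$.

\emph{Zero runs.}
In block $r$, the anchor and the motif are each followed by at least $L-1$ zeros.
Let $d_0+1,\dots,d_0+n$ be either of these two maximal runs, and put $\sigma=\beta_r$.
As $R_0$ is the identity, every $d$ in the run satisfies
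\begin{equation}
\label{eq:zero}
x_{d,\ell}\oplus x_{d,\ell-1}\oplus x_{d-1,\ell}=0\qquad(1\le\ell\le L).
\end{equation}
Row $L$ is constant on $d_0,\dots,d_0+n$.
By Eq.~\eqref{eq:zero} and induction on $i$, row $L-i$ vanishes on $d_0+i,\dots,d_0+n$ for $1\le i\le L-1$.
Since $n\ge L-1$, column $d_0+n$ is $e_\sigma$.
Equation~\eqref{eq:zero} also shows that column $d-1$ is $e_\sigma$ whenever column $d$ is.
So columns $d_0,\dots,d_0+n$ all equal $e_\sigma$.

Every column of block $r$ is therefore $e_{\beta_r}$, except possibly the first column of the motif.
Conversely, in any such history the zero coordinates contribute weight 1.
By Eq.~\eqref{eq:bc}, column 0 is $e_0$, and we set $\beta_0=0$.

\emph{Anchors.}
The anchor of block $r$ has column $e_{\beta_r}$ and left neighbor $e_{\beta_{r-1}}$.
Its weight is $c^{L-1}R_\theta[\beta_r,\beta_{r-1}]$, whose square is at least $c^{2L-2}s^2=\tau^2c^{2L}$.
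Let $\lambda(\beta)$ be the product of these $k$ weights.

\emph{Motifs.}
The remaining sum factorizes over blocks.
In one block, write $z$ for $z_r$ and $\sigma$ for $\beta_r$.
Let the free column be $(a_1,\dots,a_{L-1},\sigma)$, and put $a_0=0$.
Both neighboring columns are $e_\sigma$, so the two motif coordinates contribute
\begin{multline}
\label{eq:S}
S(z,\sigma)=\sum_a c\,R_{-z\theta}[\sigma,a_{L-1}\oplus\sigma]\\
\times\prod_{\ell=1}^{L-1}R_{z\theta}[0,a_\ell]\,R_{-z\theta}[a_\ell,a_{\ell-1}].
\end{multline}
The factor $R_{-z\theta}[\sigma,a\oplus\sigma]$ equals $c$ for $a=0$ and $(-1)^\sigma zs$ for $a=1$.
Hence $S(z,\sigma)=c^2v_0+(-1)^\sigma zsc\,v_1$, where
\begin{equation}
\begin{pmatrix}v_0\\v_1\end{pmatrix}=T_z^{L-1}\begin{pmatrix}1\\0\end{pmatrix},\qquad
T_z=\begin{pmatrix}c^2&zsc\\ s^2&-zsc\end{pmatrix}.
\end{equation}
In terms of $w=\tau v_1/v_0$, one application of $T_z$ acts as
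\begin{equation}
v_0\mapsto c^2(1+zw)\,v_0,\qquad w\mapsto\frac{\tau(\tau^2-zw)}{1+zw},
\end{equation}
starting from $v_0=1$ and $w=0$.

Suppose $0\le w\le\tau^2$.
The numerator of the new $w$ lies in $[0,2\tau^3]$ and its denominator is at least $1-\tau^2=2\tau$.
So the new $w$ again lies in $[0,\tau^2]$, and it is at least $\tau^3$ if $z=-1$.
Also $v_0$ is multiplied by at least $c^2(1-\tau^2)=1/\sqrt2$.

After $L-1\ge1$ steps, set $w_z=w$ and $A_z=c^2v_0$.
Then $S(z,\sigma)=A_z(1+(-1)^\sigma zw_z)$ and $A_z^2\ge c^42^{1-L}\ge2^{-L}$.
\end{proof}

The squares of these $2^k$ amplitudes span all functions of $z$, with controlled coefficients.

\begin{lemma}
\label{lem:margin}
For every $g:\{\pm1\}^k\to\{\pm1\}$ there is $h\in\mathcal H$ with $\|h\|\le\Lambda$ and $h(\uu(j,z))=g(z)$ for all $j,z$.
\end{lemma}

\begin{proof}
Let $M$ be the $2\times2$ matrix with entries $S(z,\sigma)^2$.
Then $M=\mathrm{diag}(A_+^2,A_-^2)\,M'$ with
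\[
M'=\begin{pmatrix}(1+w_+)^2&(1-w_+)^2\\(1-w_-)^2&(1+w_-)^2\end{pmatrix}.
\]
We have
\[
\det M'=4(w_++w_-)(1+w_+w_-)\ge4\tau^3>0.28
\]
and $\|M'\|\le\|M'\|_F\le2(1+\tau^2)^2<2.8$.
For a $2\times2$ matrix, $\|M'^{-1}\|=\|M'\|/|\det M'|$.
Therefore $\|M^{-1}\|\le10\cdot2^L$.

View $g$ as a vector of norm $2^{k/2}$, and define
\begin{gather*}
\omega_\beta=\lambda(\beta)^{-2}\bigl[(M^{-1})^{\otimes k}g\bigr]_\beta,\\
O=\sum_\beta\omega_\beta\ket{\xi(\beta)}\bra{\xi(\beta)} .
\end{gather*}
Let $h(\uu)=\bra{\psi_\uu}O\ket{\psi_\uu}$. By Lemma~\ref{lem:amp},
\[
h(\uu(j,z))=\sum_\beta(M^{\otimes k})_{z,\beta}\,\lambda(\beta)^2\omega_\beta=g(z).
\]
The states $\ket{\xi(\beta)}$ are orthonormal, so $\|h\|\le\|\omega\|_2$.
Since $\tau^{-2}<6$ and $c^{-2}<1.2$,
\[
\|\omega\|_2\le\bigl(6\cdot1.2^L\cdot10\cdot2^L\sqrt2\bigr)^k\le(85\cdot2.4^L)^k .
\]
For $L\ge2$ this is at most $(32\cdot4^L)^k=\Lambda$.
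\end{proof}

\subsection{Generalization of the Untuned QSVM}
\label{sec:gen}

The learner is not given $O$ or the block structure.
A standard margin argument shows that it does not need them.

\begin{lemma}
\label{lem:gen}
Let $\Lambda\ge1$, and suppose $y(h^*(\uu)+b^*)\ge1$ almost surely for some $h^*$ with $\|h^*\|\le\Lambda$ and some $b^*\in\mathbb R$.
Under Eq.~\eqref{eq:Nq}, with probability at least $1-\delta$ the untuned QSVM satisfies $\Pr[yf(\uu)\le\frac12]\le\frac34\varepsilon$.
\end{lemma}

\begin{proof}
The objective~\eqref{eq:svm} is at most $\Lambda^2/2$ at $(h^*,b^*)$.
So the minimizer has $\|h\|\le\Lambda$ and mean hinge loss at most $\Lambda^2/(2N)$.

Let $\phi(t)=\min\{1,\max\{0,2-2t\}\}$.
This function is 2-Lipschitz, is at least $\mathbf 1[t\le\frac12]$, and is at most twice the hinge loss.
Since $|h|\le\Lambda$ pointwise, clipping $b$ to $[-\Lambda-1,\Lambda+1]$ leaves $\phi(yf)$ unchanged.
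The class of functions $h+b$ with these bounds has Rademacher complexity $\mathfrak R\le(2\Lambda+1)/\sqrt N\le3\Lambda/\sqrt N$.

For a 2-Lipschitz loss with values in $[0,1]$, the expected loss exceeds the sample mean by at most $4\mathfrak R+\sqrt{\ln(1/\delta)/(2N)}$, uniformly over the class, with probability at least $1-\delta$~\cite[Thm.~3.3, Lemma~5.7]{mohri}.
Thus
\begin{equation}
\label{eq:rad}
\mathbb E\,\phi(yf)\le\frac1N\sum_i\phi(y_if(\uu_i))+\frac{12\Lambda}{\sqrt N}+\sqrt{\frac{\ln(1/\delta)}{2N}} .
\end{equation}
The first term is at most $\Lambda^2/N\le\varepsilon/400$.
The others are at most $0.6\,\varepsilon$ and $0.04\,\varepsilon$.
\end{proof}

Applying Lemma~\ref{lem:margin} to the label function and then Lemma~\ref{lem:gen} proves Theorem~\ref{thm:main}(a).
The error bound holds for any distribution of $(j,z)$.

\subsection{Classical Kernel Collapse Analysis}
\label{sec:collapse}

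Put $t=\lfloor(\frac12-\nu)k\rfloor$.
Let $\mathcal P_t$ be the space of real polynomials of degree at most $t$ on $\{\pm1\}^k$.

\begin{lemma}
\label{lem:degree}
Let $f$ be a symmetric-kernel predictor with $N$ centers.
For all but a fraction $N2^km^{-(t+1)}$ of the position vectors $j$, the function $z\mapsto f(\uu(j,z))$ belongs to $\mathcal P_t$.
\end{lemma}

\begin{proof}
Write $\uu_i=\uu(j^i,z^i)$ and $I_i=\{r:j_r=j^i_r\}$.
Suppose $r\notin I_i$.
We can flip $z_r$ by swapping the two coordinates of slot $j_r$ in block $r$, and also by negating both.
Both operations fix $\uu_i$, which is zero on that slot.
By either form of symmetry, $\kappa_i(\uu_i,\uu(j,z))$ is independent of $z_r$.

The $i$th term of Eq.~\eqref{eq:pred} thus depends on at most $|I_i|$ signs, so it is a polynomial of degree at most $|I_i|$.
For uniform $j$,
\[
\Pr[\,|I_i|>t\,]\le\tbinom{k}{t+1}m^{-(t+1)}\le2^km^{-(t+1)} .
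\]
A union bound over $i$ completes the proof.
\end{proof}

The lemma involves no truncation error, so it holds for arbitrarily large coefficients and extreme bandwidths.
Next we show that a typical labeling is nearly independent of the sign of every polynomial in $\mathcal P_t$.

\begin{lemma}
\label{lem:count}
Let $\eta_0=\sqrt{1+2\nu^2k}\,e^{-\nu^2k}$.
For all but a fraction $2\exp(-1.2^k)$ of the labelings $G$ of size $p2^k$, every set $B=\{z:F(z)>0\}$ with $F\in\mathcal P_t$ satisfies
\begin{equation}
\label{eq:disc}
\bigl|\,|G\cap B|-p|B|\,\bigr|\le\eta_0\,2^k .
\end{equation}
\end{lemma}

\begin{proof}
Put $n=2^k$ and $D=\dim\mathcal P_t=\sum_{i\le t}\binom ki$.
Hoeffding's inequality~\cite{hoeffding} gives $D/n\le e^{-2\nu^2k}$.

The positivity sets of a $D$-dimensional space of real functions have VC dimension $D$~\cite{dudley}.
By Sauer's lemma~\cite{sauer}, there are at most $(en/D)^D$ of them on $n$ points.
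As $x\ln(e/x)$ increases on $(0,1]$, this number is at most $\exp(n\eta_0^2)$.

Fix a nonempty $B$ and draw $G$ uniformly.
Then $|G\cap B|$ is distributed as the sum of $|B|$ draws without replacement from a $0/1$ population of mean $p$.
Hoeffding's bound also holds for such sums~\cite[\S\,6]{hoeffding}, so Eq.~\eqref{eq:disc} fails with probability at most
\[
2\exp(-2\eta_0^2n^2/|B|)\le2\exp(-2n\eta_0^2).
\]
A union bound over $B$ gives $2\exp(-n\eta_0^2)$.
Finally, $n\eta_0^2\ge(2e^{-1/2})^k\ge1.2^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix a labeling that satisfies Lemma~\ref{lem:count}.
Under Eq.~\eqref{eq:Nc}, the exceptional fraction in Lemma~\ref{lem:degree} is at most $2^{-k}$.
The quantity $\mathrm{TP}-p\rho$ is the average over $j$ of
\[
\Pr[f>0,\,y=1\mid j]-p\Pr[f>0\mid j].
\]
This has modulus at most $\eta_0$ for non-exceptional $j$ by Eq.~\eqref{eq:disc}, and at most 1 otherwise.
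Hence $\Delta(f)\le\eta$.

Substituting $\mathrm{TP}\le p\rho+\eta$ into Eq.~\eqref{eq:metrics} gives
\begin{gather*}
\mathrm{F1}\le\frac{2p\rho}{p+\rho}+\frac{2\eta}p\le\frac{2p}{1+p}+\frac{2\eta}p,\\
\mathrm{Acc}\le1-p-(1-2p)\rho+2\eta\le1-p+2\eta .
\end{gather*}
The true and false positive rates differ by $\Delta(f)/(p(1-p))$.
Since $b$ is arbitrary, our bound holds at every threshold.
The ROC curve therefore stays within $\eta/(p(1-p))$ of the diagonal, which bounds the AUC.
\end{proof}

% ============================================================
\section{Ablation Studies}
\label{sec:ablation}
% ============================================================

\subsection{Kernel Normalization}
\label{sec:norm}

Reference~\cite{source} divides both the training and test kernel blocks by the trace of the training block.
For a fidelity kernel this trace is $N$, so the operation is equivalent to replacing $C$ by $C/N$.
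Small $C$ is known to favor the majority class; see Carmichael and Marron~\cite{carmichael} for the linear case.
Here the effect holds for every input.

\begin{proposition}
\label{prop:trace}
Suppose the training set has $N_+$ minority samples, with $0<N_+<N/2$.
For any fidelity kernel, the trace-normalized SVM satisfies
\[
f(\uu)\le-1+2CN_+/N\qquad\text{for all }\uu .
\]
For $C\le1$ it always predicts the majority class.
\end{proposition}

\begin{proof}
By duality, $h=N^{-1}\sum_i\alpha_iy_iK_Q(\uu_i,\cdot)$ with $0\le\alpha_i\le C$ and $\sum_i\alpha_iy_i=0$.
The multipliers of each class thus sum to the same value, at most $CN_+$.
As $0\le K_Q\le1$, we get $|h|\le CN_+/N$.

The majority class has more than $N_+$ samples, so one of them has $\alpha_i<C$.
Complementary slackness gives $f(\uu_i)\le-1$.
Then $f(\uu)=f(\uu_i)+h(\uu)-h(\uu_i)\le-1+2CN_+/N$.
\end{proof}

For the split of Ref.~\cite{source}, with $N_+=577$, $N=1896$ and $C=1$, this gives $f\le-0.39$ everywhere.
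The positive F1 values reported there for trace normalization therefore cannot come from an unweighted SVM run exactly as described.
Class weights, a shifted threshold or a differently scaled test block would fall outside the proposition.
We have not examined the code and do not know which, if any, applies.
Under trace normalization, Theorem~\ref{thm:main}(a) holds with $C=N$.

\subsection{Data Re-Uploading Depth}

The primary experiments of Ref.~\cite{source} use $L=1$.
At this depth the kernel is the familiar cosine kernel of unentangled qubits~\cite{schuld}, although the CNOTs are interleaved with the rotations.

\begin{proposition}
\label{prop:one}
Let $L=1$ and $q\ge2$.

(a) $K_Q(\uu,\vv)=\prod_d\cos^2\bigl((u_d-v_d)/2\bigr)$.

(b) For every $p\in(0,\frac12)$ there is a task on $[-1,1]^q$ on which the conclusion of Theorem~\ref{thm:main}(a) holds with $\Lambda=500$.
On this task, every predictor~\eqref{eq:pred} with rotation-invariant kernels is constant on a set of probability at least $1-N/\lfloor q/2\rfloor$.
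\end{proposition}

\begin{proof}
(a) By Eq.~\eqref{eq:path}, with $\xi_0=0$,
\[
\langle\psi_\uu|\psi_\vv\rangle=\sum_\xi\prod_dR_{u_d}[\xi_d,\xi_{d-1}]\,R_{v_d}[\xi_d,\xi_{d-1}].
\]
Sum over $\xi_q$, then $\xi_{q-1}$, and so on.
Each sum is a diagonal entry of $R_{u_d}^{\top}R_{v_d}$, and both diagonal entries equal $\cos((u_d-v_d)/2)$.

(b) Choose one of $\lfloor q/2\rfloor$ disjoint coordinate pairs uniformly.
Fill it with $(1,0)$ for the majority class and $(1,1)/\sqrt2$ for the minority class, and leave all other coordinates zero.
Then $K_Q(\mathbf 0,\uu)$ equals $\cos^2(1/2)<0.7702$ and $\cos^4(1/\sqrt8)>0.7746$, respectively.
The gap exceeds $0.004$, so Lemma~\ref{lem:gen} applies with $h^*=500\,K_Q(\mathbf 0,\cdot)$ and a suitable $b^*$.

With probability at least $1-N/\lfloor q/2\rfloor$, a test input is a unit vector orthogonal to all centers.
Any two such vectors are related by an orthogonal map that fixes the centers, so $f$ takes the same value on them.
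\end{proof}

By (a), the depth-one kernel is symmetric and obeys Theorem~\ref{thm:main}(b).
The condition $L\ge2$ is thus necessary, and a second round of the same circuit reduces the sample size by a super-polynomial factor.
The CNOTs are also necessary: without them, the depth-$L$ kernel is $\prod_d\cos^2(L(u_d-v_d)/2)$, which is again symmetric.

\subsection{Finite Measurement Precision}

Margin guarantees are known to tolerate shot noise~\cite{liu,anai}.
The following version suffices here.

\begin{proposition}
Let $\zeta=\varepsilon^2/(128N\Lambda^2)$, and suppose every kernel entry used is estimated within $\zeta$.
Train with $C=1$ on $\hat K+N\zeta I$, where $\hat K=\hat K^\top$ is the estimated Gram matrix.
Then Theorem~\ref{thm:main}(a) still holds.
\end{proposition}

\begin{proof}
Let $K$ be the exact Gram matrix.
Since $\|\hat K-K\|\le N\zeta$, the matrix $\hat K+N\zeta I-K$ is positive semidefinite, with diagonal at most $2N\zeta$.
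Training is therefore an exact SVM on feature vectors extended by extra components of norm at most $\sqrt{2N\zeta}$.

The separator of Lemma~\ref{lem:margin}, extended by zero, still has zero hinge loss.
So the solution has norm at most $\Lambda$ and mean hinge loss at most $\Lambda^2/(2N)$.
Dropping its extra components moves each training score by at most $\Lambda\sqrt{2N\zeta}=\varepsilon/8$.
This adds at most $\varepsilon/4$ to Eq.~\eqref{eq:rad}, so the remaining function $f=b+\sum_i\alpha_iy_iK_Q(\uu_i,\cdot)$ has $\Pr[yf\le\frac12]\le\varepsilon$.
As $0\le\alpha_i\le1$, estimating a test score changes it by at most $N\zeta<\frac12$.
\end{proof}

Each kernel entry is the probability of one measurement outcome.
By Hoeffding's inequality, $O(\zeta^{-2}\log(N/\delta))$ shots per entry give this precision for training and one prediction with probability at least $1-\delta$.
In Corollary~\ref{cor:main}(i) the total number of shots is polynomial in $q$, so exponential concentration~\cite{thanasilp} does not obstruct learning.

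% ============================================================
\section{Discussion}
\label{sec:discussion}
% ============================================================

\subsection{Why Symmetric Kernels Collapse}

A symmetric kernel can compare two polarities only when the motifs occupy the same slot.
A typical labeling depends on joint patterns of about half the regions.
A useful training sample must therefore match the test input in about $k/2$ positions at once, which requires roughly $m^{k/2}$ samples.

Effective rank does not explain this gap.
On distinct training inputs, the effective rank of an RBF Gram matrix takes every value between 1 and $N$ as the bandwidth varies, and Theorem~\ref{thm:main}(b) covers all of them.
This gives a rigorous instance of the suggestion in Ref.~\cite{source} that the circuit has useful structure beyond its rank.

\subsection{Re-Uploading as Pooling}

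Each anchor creates a superposition, and the CNOT chain copies the resulting bit $\beta_r$ along its block.
The motif meets this bit wherever it sits.
At $L=2$, Eq.~\eqref{eq:S} reduces to two interfering histories:
\begin{equation}
S(z_r,\beta_r)=c^4+(-1)^{\beta_r}z_r\,s^3c .
\end{equation}
The polarity decides which value of $\beta_r$ is reinforced, and neither history leaves a record of the position.
The circuit thus pools over positions, and the anchors in the input determine the pooling regions.
With one round there is only one history per output, so this interference is absent.

\subsection{Limitations}

\noindent\textbf{Synthetic tasks.}
The inputs are specified after preprocessing, and the lower bound uses their exact sparsity.
We do not claim that PCA features of radiographs have this structure, and we give no new MIMIC-CXR scores.

\noindent\textbf{Large constants.}
The separation is asymptotic.
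At $L=2$ the bound has $\Lambda^2=2^{18k}$, and it gives no useful comparison at $q\le16$.

\noindent\textbf{No computational speed-up.}
Equation~\eqref{eq:path} is a matrix product representation with bond dimension $2^L$, so $K_Q$ can be evaluated classically in $q\,2^{O(L)}$ operations~\cite{vidal}.
A classical kernel designed to pool within each block would also solve the task.
Some restriction on the competing kernels is therefore unavoidable at fixed depth.

\noindent\textbf{Gate order.}
The proofs use ascending CNOT order, which is how we read the product formula in Ref.~\cite{source}.
They do not cover descending order.

% ============================================================
\section{Conclusion}
\label{sec:conclusion}
% ============================================================

With two or more rounds of re-uploading, the untuned BSP kernel can reach near-perfect minority-class F1 from $O(q)$ samples, on tasks where every symmetric kernel remains at the level of a constant classifier up to $q^{\Omega(\log q)}$ samples.
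One round is not enough for this separation.

The analysis suggests three rules for future comparisons:
(1) report the all-minority F1 of $2p/(1+p)$ as a baseline;
(2) rescale $C$ whenever the kernel is rescaled;
(3) include the cosine kernel as a baseline at depth one, and kernels with pooling at greater depth, since RBF tuning alone can miss what the circuit does.
It remains open whether an exponential separation is possible at fixed depth, and whether spatially ordered medical features benefit from this mechanism.

\appendix

\section{Layered Circuit Ablation}
\label{app:layered}

Many implementations apply all rotations of a round first and then the ascending CNOT ring.
Theorem~\ref{thm:main} holds for this circuit with the same constants.
Only Lemma~\ref{lem:amp} needs to be checked again.

The last CNOT ring does not affect the kernel, so we drop it.
For $\ell<L$, let $x_{d,\ell}$ be the value of qubit $d$ when it acts as a control in round $\ell$.
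Let $x_{d,L}$ be its final value, and let $x_{d,0}=0$.
The weights are
\begin{align*}
&R_{u_d}[x_{d,\ell}\oplus x_{d-1,\ell},\,x_{d,\ell-1}] &&(d\ge2,\ \ell<L),\\
&R_{u_d}[x_{d,L},\,x_{d,L-1}] &&(d\ge2),\\
&R_{u_1}[x_{1,\ell},\,x_{1,\ell-1}\oplus x_{q,\ell-1}] &&(\ell\le L).
\end{align*}
Use the final string that equals $\beta_r$ on block $r$, except that its first bit is $\beta_1\oplus\beta_k$.
These $2^k$ strings are distinct.

On a zero run $d_0+1,\dots,d_0+n$ in block $r$, row $L-1$ equals $\beta_r$ and Eq.~\eqref{eq:zero} holds for $\ell<L$.
So row $L-1-i$ vanishes on $d_0+1+i,\dots,d_0+n$ for $1\le i\le L-2$.
As $n\ge L-1$, the backward argument of Lemma~\ref{lem:amp} applies.
The first $L-1$ entries of each column in the block are $(0,\dots,0,\beta_r)$, except at the first motif coordinate.

The anchor weight is then $c^{L-1}R_\theta[\beta_r\oplus\beta_{r-1},0]$, with $\beta_0=0$.
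Its square is the same as before.

For the motif, write the free entries as $(a_1,\dots,a_{L-2},a_{L-1}\oplus\beta_r)$.
The weight is Eq.~\eqref{eq:S} with $R_{z\theta}[0,a_\ell]$ replaced by $R_{z\theta}[a_\ell,0]$.
This replaces $T_z$ by $ZT_{-z}Z$, where $Z=\mathrm{diag}(1,-1)$, and hence replaces $S(z,\sigma)$ by $S(-z,\sigma)$.
The two rows of $M$ in Lemma~\ref{lem:margin} are exchanged, and all bounds are unchanged.

\end{document}
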